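\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\EE}{\mathbb E}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\blue}{blue}
\DeclareMathOperator{\Cl}{Cl}

\title{The minimum of a diform, from three of its values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2018, Milea, Shelley and Weissman bounded the minimum of an indefinite binary quadratic ``diform'' by classifying the bends of a river in a Coxeter geometry of type $(4,\infty)$ or $(6,\infty)$. We prove their theorem by evaluating the diform at three vectors and completing a square. The same computation finds the exceptional form, and replaces their constants $1/10$ and $2/25$ by the optimal ones, $1/12$ and $1/13$, known from work of A.~L.~Schmidt and Vulakh. We also recover the bounds for pairs of binary quadratic forms and for binary Hermitian forms.
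\end{abstract}

\maketitle

\section{The gap around zero}

An integer-valued form $Q$ will be called \emph{nondegenerate indefinite} if it takes both signs and vanishes only at the origin. Among its nonzero values, let $\mu_Q$ be one closest to zero, and put $a=\abs{\mu_Q}$. By the definition of $a$, the values at nonzero vectors obey the following rule.
\begin{equation}\label{gap}
\textit{A value which is less than $a$ is at most $-a$.}\tag{$*$}
\end{equation}

\subsection{A classical example}

Let $Q(x,y)=ax^2+bxy+cy^2$ be a nondegenerate indefinite binary quadratic form (BQF) over $\ZZ$, with discriminant $\Delta=b^2-4ac$. After a change of basis and of sign, we may suppose that $a=\abs{\mu_Q}$ and $0\le b\le a$. Since $4ac<b^2\le a^2$, the rule \eqref{gap} gives $c\le -a$. Then $e=Q(1,-1)=a-b+c\le 0$, and \eqref{gap} gives $e\le -a$. Hence
$$\Delta=(b-a)^2+a^2-2ac-2ae\ \ge\ 5a^2.$$

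This bound goes back to Korkine and Zolotareff \cite{KZ}. Putting the minimum in the leading coefficient and testing a few small vectors is a standard device; see Cassels \cite[Ch.~II]{CasselsGN}. The idea of finishing with an expression for $\Delta$ as a sum of positive products of values is borrowed from \cite[Theorem 1.2.1]{MSW}, where it is credited to Savin.

Our purpose is to give an equally short proof of the principal arithmetic result of Milea, Shelley and Weissman, their minimum bound for diforms \cite[Theorem 3.2.3]{MSW}. The whole proof consists of Lemma \ref{normal} and Theorem \ref{main}, and it assumes nothing beyond B\'ezout's identity.

\section{Dilinear minima}

Throughout this section, $\sigma$ is $2$ or $3$. The following notions come from \cite[\S3]{MSW}.
\begin{itemize}
\item
A \emph{divector} is a pair $(u,v\sqrt\sigma)$, called \emph{red}, or a pair $(u\sqrt\sigma,v)$, called \emph{blue}, with $u,v\in\ZZ$.
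\item
The \emph{dilinear group} $DL_2(\ZZ[\sqrt\sigma])$ consists of the matrices of determinant $\pm1$ with one red column and one blue column. Each such matrix either preserves or exchanges the red and blue lattices.
\item
A \emph{binary quadratic diform} (BQD) is a function on divectors
$$Q(x,y)=ax^2+b\sqrt\sigma\,xy+cy^2,\qquad a,b,c\in\ZZ.$$
Its discriminant is $\Delta=\sigma(\sigma b^2-4ac)$.
\end{itemize}
Two BQDs are \emph{equivalent} if they differ by a dilinear substitution. They then have the same values and the same discriminant.

Abbreviate the BQF $Au^2+Buv+Cv^2$ to $[A,B,C]$. On the red and blue lattices, $Q$ restricts to
$$Q_{\red}=[a,\sigma b,\sigma c]\quad\text{and}\quad Q_{\blue}=[\sigma a,\sigma b,c].$$
Both have discriminant $\Delta$. So $Q$ is integer-valued, and it is nondegenerate indefinite exactly when $\Delta$ is positive and not a square.

\subsection{The leading coefficient}

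As with BQFs, the minimum can be moved to the front.

\begin{lemma}\label{normal}
If $Q$ is a nondegenerate indefinite BQD, then $Q$ or $-Q$ is equivalent to a diform $ax^2+b\sqrt\sigma\,xy+cy^2$ with $a=\abs{\mu_Q}$ and $0\le b\le a$.
\end{lemma}

\begin{proof}
Changing the sign of $Q$ and exchanging $x$ with $y$ if necessary, suppose that $Q$ takes the value $a=\abs{\mu_Q}$ at a red divector $(u,v\sqrt\sigma)$. Then $\GCD(u,v)=1$, or division by a common factor would give a smaller positive value. Also $\sigma\nmid u$, or division by $\sqrt\sigma$ would give a blue divector with value $a/\sigma$. Hence $us-\sigma vr=1$ for some integers $r,s$, and the dilinear substitution
$$\begin{pmatrix} u & r\sqrt\sigma\\ v\sqrt\sigma & s\end{pmatrix}$$
makes $a$ the leading coefficient. The substitutions $x\mapsto x+n\sqrt\sigma\,y$ (for $n\in\ZZ$) and $y\mapsto -y$ fix $a$, and send $b$ to $b+2an$ and to $-b$. So we can arrange that $0\le b\le a$.
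\end{proof}

The proof shows that a minimal divector is primitive in the sense of \cite{MSW}. Thus it makes no difference whether $\mu_Q$ is defined using all nonzero divectors or only the primitive ones.

\subsection{Three values}

In \cite[Theorem 3.2.3]{MSW}, the bound is $\abs{\mu_Q}\le\sqrt{\Delta/10}$ for $\sigma=2$ and $\abs{\mu_Q}\le\sqrt{2\Delta/25}$ for $\sigma=3$. Diforms equivalent to a multiple of $x^2-y^2$ are excluded there, and for $\sigma=3$ so are those equivalent to a multiple of $x^2-2y^2$. Since $12>10$ and $13>25/2$, that theorem is contained in the following one.

\begin{thm}\label{main}
Suppose that a nondegenerate indefinite BQD $Q$ is not equivalent to a multiple of $x^2-y^2$.
\begin{description}
\item[$\sigma=2$] One has $\abs{\mu_Q}\le\sqrt{\Delta/12}$.
\item[$\sigma=3$] One has $\abs{\mu_Q}\le\sqrt{\Delta/13}$.
\end{description}
\end{thm}

\begin{proof}
Take $Q$ as in Lemma \ref{normal}. Since $\Delta>0$, we have $4ac<\sigma b^2\le 3a^2$. So the value $c=Q(0,1)$ is less than $a$, and $c\le -a$ by \eqref{gap}. Next consider the value
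$$e=\begin{cases}
Q(\sqrt2,-1)=a-2b+(a+c) & \text{if }\sigma=2;\\
Q(2,-\sqrt3)=a-6b+3(a+c) & \text{if }\sigma=3.
\end{cases}$$
Here $b\ge0$ and $a+c\le0$. They are not both zero, since $Q\ne a(x^2-y^2)$. So $e<a$, and $e\le -a$ by \eqref{gap}. Both $-ac$ and $-ae$ are therefore at least $a^2$, and completing the square gives
\begin{align*}
\Delta&=4b^2-8ac=4(b-a)^2+4a^2-4ac-4ae\ \ge\ 12a^2 &&\text{if }\sigma=2;\\
\Delta&=9b^2-12ac=(3b-a)^2+3a^2-9ac-ae\ \ge\ 13a^2 &&\text{if }\sigma=3.
\end{align*}
As $a=\abs{\mu_Q}$, these are the stated bounds.
\end{proof}

The cases of equality can be read from the last display. They require $c=-a$, together with $b=a$ if $\sigma=2$, or $3b=a$ if $\sigma=3$. Thus $Q$ must be equivalent to a multiple of
$$x^2+\sqrt2\,xy-y^2\quad\text{or}\quad 3x^2+\sqrt3\,xy-3y^2.$$
The first has $\Delta=12$ and $\abs{\mu_Q}=1$. The second has $\Delta=13\cdot 9$ and $\abs{\mu_Q}=3$, since all its values are divisible by $3$. So both bounds are attained.

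The optimal constants are not new. Modulo sign, the dilinear matrices of determinant one form the Hecke group of index $2\sigma$, and $\sqrt{\Delta/\sigma}\,/\abs{\mu_Q}$ lies in the Markoff spectrum of that group. This spectrum begins with $2,\sqrt6$ when $\sigma=2$, and with $2,\sqrt{13/3}$ when $\sigma=3$. Schmidt \cite{Schmidt1,Schmidt2} and Vulakh \cite{Vulakh} describe its entire initial discrete part; we rely here on the accounts in \cite{KS} and \cite{CKS}. Recently, Cha and Kim \cite{CK} recovered Vulakh's description for Hecke groups of index at least five, using digit expansions of geodesics and a Perron-type formula. These works treat real coefficients and prove far more than Theorem \ref{main}. Our contribution is the short proof.

\subsection{Pairs of forms}

Let $\Cl(\Delta)$ be the class group of primitive BQFs of nonsquare discriminant $\Delta$, taken up to $SL_2(\ZZ)$-equivalence. We use Dirichlet's rule for composition (see \cite[Ch.~14]{CasselsRQF}): if $[m,B,nk]$ and $[n,B,mk]$ are primitive of discriminant $\Delta$, and $\GCD(m,n)=1$, then the product of their classes is the class of $[mn,B,k]$.

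When $\sigma\mid\Delta$, let $A_\Delta$ be the form of discriminant $\Delta$ with shape $[\sigma,0,*]$ if $4\mid\Delta/\sigma$, and shape $[\sigma,\sigma,*]$ otherwise. The next statement contains \cite[Corollary 3.2.4]{MSW}. The proof there reaches the constant $13$ through the gap $(\sqrt{12},\sqrt{13})$ in the classical Markoff spectrum, which we do not need.

\begin{corollary}
Let $\Delta$ be a positive nonsquare discriminant divisible by $\sigma$. Let $Q_1,Q_2$ be BQFs satisfying $[Q_2]=[A_\Delta]\cdot[Q_1]$ in $\Cl(\Delta)$; in particular, all three forms are assumed primitive. If $Q_1$ is not equivalent to a multiple of $u^2-\sigma v^2$, then
$$\min\{\abs{\mu_{Q_1}},\abs{\mu_{Q_2}}\}\le
\begin{cases}\sqrt{\Delta/12}&\text{if }\sigma=2;\\ \sqrt{\Delta/13}&\text{if }\sigma=3.\end{cases}$$
\end{corollary}

\begin{proof}
By primitivity, one of $Q_1(1,0)$, $Q_1(0,1)$, $Q_1(1,1)$ is prime to $\sigma$. So we may take $Q_1=[a,B,C]$ with $\sigma\nmid a$. The substitution $u\mapsto u+nv$ replaces $B$ by $B+2an$ and $C$ by $an^2+Bn+C$. If $\sigma=2$, then $B$ is even, and we choose $n$ to make $C$ even. If $\sigma=3$, we choose $n$ to make $3\mid B$, and then $3\mid\Delta$ forces $3\mid C$. In both cases, we now have $Q_1=[a,\sigma b,\sigma c]=Q_{\red}$ for a BQD $Q$ of discriminant $\Delta$.

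The form $[\sigma,\sigma b,ac]$ is equivalent to $A_\Delta$, since $u\mapsto u+nv$ changes its $b$ by $2n$, and $b$ is even exactly when $4\mid\Delta/\sigma$. By Dirichlet's rule, $Q_2$ is equivalent to $[\sigma a,\sigma b,c]=Q_{\blue}$. Hence $\abs{\mu_Q}=\min\{\abs{\mu_{Q_1}},\abs{\mu_{Q_2}}\}$.

If $Q$ were equivalent to $k(x^2-y^2)$, then $Q_1$ would be $GL_2(\ZZ)$-equivalent to $\pm k(u^2-\sigma v^2)$. It would then be $SL_2(\ZZ)$-equivalent too, as this form is fixed by $v\mapsto-v$. This is excluded, so Theorem \ref{main} applies.
\end{proof}

\section{Hermitian minima}

Put $\GG=\ZZ[i]$ and $\EE=\ZZ[\omega]$, where $\omega=e^{2\pi i/3}$. Consider an integer-valued binary Hermitian form (BHF) on $\GG^2$ or $\EE^2$,
$$H(x,y)=ax\bar x+\beta\bar xy+\bar\beta x\bar y+cy\bar y.$$
Its discriminant is $\Delta=d(\beta\bar\beta-ac)$, with $d=4$ for $\GG$ and $d=3$ for $\EE$.

\subsection{Lattice points in a disk}

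The remaining minimum bound in \cite{MSW}, Theorem 2.2.1 there, is a classical one. Bestvina and Savin \cite[Theorem 8.7]{BS} derive it over $\EE$ from the curvature of their ``ocean,'' and \cite{MSW} adapts this to $\GG$. It also follows directly from \eqref{gap}. We record the argument without claiming priority for it.

\begin{thm}
Every nondegenerate indefinite BHF over $\GG$ or $\EE$ satisfies $\abs{\mu_H}\le\sqrt{\Delta/6}$.
\end{thm}

\begin{proof}
A minimal vector has coprime entries, so it belongs to a basis, both rings being Euclidean. Changing basis and sign, we may suppose that $a=\abs{\mu_H}$. For $z$ in the lattice $\GG$ or $\EE$, put
$$h(z)=\frac{H(z,1)}{a}=\abs{z-t}^2-\rho,\qquad t=-\frac\beta a=r+is,\quad \rho=\frac{\Delta}{da^2}>0.$$
By \eqref{gap}, $h(z)<1$ implies $h(z)\le-1$. This property persists when $t$ is moved by an isometry of the plane preserving the lattice. So we may assume that $0\le s\le r\le\frac12$ for $\GG$, and $0\le\sqrt3\,s\le r\le\frac12$ for $\EE$. Then $h(0)<\abs t^2<1$, and hence $h(0)\le-1$.

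For $\GG$, we have $h(1)=h(0)+1-2r<1$, so $h(1)\le-1$. In turn $h(1+i)=h(1)+1-2s<1$, so $h(1+i)\le-1$. Thus $\rho\ge1+\abs{1+i-t}^2\ge\frac32$.

For $\EE$, we have $h(\omega)=h(0)+1+r-\sqrt3\,s<1$, so $h(\omega)\le-1$. Thus $\rho\ge1+\abs{\omega-t}^2=2+\abs t^2+r-\sqrt3\,s\ge2$.

In both cases $\Delta=d\rho a^2\ge6a^2$.
\end{proof}

\section{Conclusion}

The proof of the diform bound in \cite{MSW} (see also Milea's thesis \cite{Milea}) passes through several stages. It identifies the topograph with a Coxeter geometry, uses the climbing principle to obtain a single endless river, and estimates the discriminant at each type of riverbend. Three homogeneous rivers remain, and these are identified through their isometries. The route through Markoff spectra instead requires an analysis of geodesics, by hyperbolic geometry or by symbolic coding. The proof of Theorem \ref{main} has none of these steps, and does not even need generators for the dilinear group. Correspondingly, it says nothing about the incidence geometries of \cite{MSW}.

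Two choices account for the saving. First, by starting at a minimal divector, we do not have to search along a river for a good cell. Second, the test divectors $(\sqrt2,-1)$ and $(2,-\sqrt3)$ lie on the hyperbola $x^2-y^2=1$. The exceptional form $a(x^2-y^2)$ takes the value $a$ there, exactly at the upper edge of the gap. Any other normalized diform takes a smaller value, which must then fall all the way to $-a$ or below. This one jump both isolates the exceptional form and gives the optimal constant for all the others.

\begin{thebibliography}{MSW19}

\bibitem[BS12]{BS}
M.~Bestvina and G.~Savin, \emph{Geometry of integral binary Hermitian forms}, J. Algebra \textbf{360} (2012), 1--20.

\bibitem[Cas59]{CasselsGN}
J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, Berlin, 1959.

\bibitem[Cas78]{CasselsRQF}
J.~W.~S. Cassels, \emph{Rational quadratic forms}, Academic Press, London, 1978.

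\bibitem[CK26]{CK}
B.~Cha and D.~H. Kim, \emph{Markoff spectra of Hecke groups}, arXiv:2610.24331.

\bibitem[CKS25]{CKS}
B.~Cha, D.~H. Kim, and D.~Sim, \emph{On the Markoff spectrum on the Hecke group of index six}, arXiv:2506.08358.

\bibitem[KS22]{KS}
D.~H. Kim and D.~Sim, \emph{The Markoff and Lagrange spectra on the Hecke group $\mathbf H_4$}, arXiv:2206.05441.

\bibitem[KZ73]{KZ}
A.~Korkine and G.~Zolotareff, \emph{Sur les formes quadratiques}, Math. Ann. \textbf{6} (1873), 366--389.

\bibitem[Mil]{Milea}
S.~Milea, \emph{Generalizations of Conway's topograph arising from arithmetic Coxeter groups}, Ph.D. thesis, University of California, Santa Cruz, \url{https://escholarship.org/uc/item/50j5g6nf}.

\bibitem[MSW18]{MSW}
S.~Milea, C.~Shelley, and M.~H. Weissman, \emph{The arithmetic of arithmetic Coxeter groups}, arXiv:1809.04181.

\bibitem[Sch76]{Schmidt1}
A.~L. Schmidt, \emph{Minimum of quadratic forms with respect to Fuchsian groups. I}, J. Reine Angew. Math. \textbf{286/287} (1976), 341--368.

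\bibitem[Sch77]{Schmidt2}
A.~L. Schmidt, \emph{Minimum of quadratic forms with respect to Fuchsian groups. II}, J. Reine Angew. Math. \textbf{292} (1977), 109--114.

\bibitem[Vul97]{Vulakh}
L.~Ya. Vulakh, \emph{The Markov spectra for triangle groups}, J. Number Theory \textbf{67} (1997), 11--28.

\end{thebibliography}

\end{document}
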